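\documentclass[11pt]{amsart}

\usepackage{enumerate, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{question}[equation]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ant}{\mathsf{s}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\uqsl}{u_q(\mathfrak{sl}_2)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trd}{trd}

\begin{document}
\title{Semisimple Hopf actions on division algebras are Galois}
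\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an inner faithful action of a semisimple Hopf algebra $H$ on a division algebra $D$, over an algebraically closed field of any characteristic, makes $D$ a Hopf--Galois extension of its invariants. This answers a question of Cuadra, Etingof and Walton. The division algebra may be infinite-dimensional over its center, and $H$ need not be cosemisimple. It follows that $A\#H$ is prime for every inner faithful action on an Ore domain $A$, and that the PI degree bound proposed by Etingof and Walton holds.

The proof degenerates the action, along a discrete valuation, to an action on the tensor algebra of an invertible bimodule. After a smash product with $H$, the quiver of this tensor algebra is a union of oriented cycles. This prevents central idempotents of $D\#H$ from having poles. We also show that, without semisimplicity, $[D:D^H]$ need not divide $\dim H$.
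\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Context and motivation}
All algebras are over a field $\kk$, which is arbitrary unless a statement says otherwise. The letter $H$ denotes a finite-dimensional Hopf algebra over $\kk$.

Galois theory begins with Artin's theorem: if a finite group $G$ acts faithfully on a field $D$, then $D$ is a Galois extension of $D^G$ of degree $|G|$. In the study of quantum symmetry, the group is replaced by a Hopf algebra $H$ and the field by a division algebra. Faithfulness becomes \emph{inner faithfulness}, meaning that the action factors through no proper Hopf quotient. Actions on noetherian domains extend to their quotient division algebras, so an analogue of Artin's theorem would apply throughout noncommutative invariant theory. Cuadra, Etingof and Walton asked for one.

\begin{question}[{\cite[Question 3.5]{CEW15}}]\label{q:CEW}
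Let $\kk$ be algebraically closed and let $H$ be semisimple and cosemisimple. Does every inner faithful action of $H$ on a division algebra $D$ make $D/D^H$ a Hopf--Galois extension?
\end{question}

It is known that $[D:D^H]\leq\dim H$ \cite{BCF90}, with equality exactly when the extension is Galois \cite{CFM90}. To our knowledge, the published positive answers are the following.
\begin{itemize}
\item When $D$ is a field, $H$ must be a group algebra \cite{EW14} (see also \cite{Skr17}), and Artin's theorem applies.
\item The same holds when $D$ is finite over its center, of degree prime to $(\dim H)!$ \cite[Prop.~3.3]{CEW15}.
\item When $H$ is a group algebra in characteristic zero, the answer is positive for every $D$ \cite[Thm.~3.1]{CE17}.
\end{itemize}
The proof of the last result restricts the action to cyclic subgroups, for which a general Hopf algebra offers no substitute. Cuadra and Etingof also showed that a positive answer would settle \cite[Question 5.9]{EW14}, on actions on PI domains, and they gave counterexamples over $\mathbb R$ \cite[\S\S3.2, 4]{CE17}. The related problem of primeness of smash products is studied for graded algebras in \cite{LZ26}.

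Our approach has a parallel in the work of Kinser and Oswald \cite{KO21} on actions on path algebras. Following \cite{EKW21}, they treat such an action as a tensor algebra $T_S(V)$ in $\rep(H)$. They then \emph{unravel} the equivariant data into representations of an ordinary quiver, whose shape answers questions about the action. A division algebra has no visible quiver. We show that it has a subalgebra which controls Question \ref{q:CEW} and which degenerates to tensor algebras, so that quivers appear here as well.

\subsection{Summary of main results}
Our main result answers Question \ref{q:CEW}, and does not need cosemisimplicity. The following statement collects Theorem \ref{thm:galois} and its corollaries.

\begin{thm}
Let $\kk$ be algebraically closed and let $H$ be semisimple.
\begin{enumerate}[(a)]
\item If $H$ acts inner faithfully on a division algebra $D$, then $D/D^H$ is Hopf--Galois. In particular, $[D:D^H]=\dim H$ and $D\#H$ is simple. The $H$-stable intermediate division algebras correspond bijectively to the Hopf quotients of $H$.
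\item If $H$ acts inner faithfully on a right Ore domain $A$, then $A\#H$ is prime and acts faithfully on $A$, and $A$ has rank $\dim H$ over $A^H$.
\item If moreover $A$ has PI degree $d$, then every simple $H$-comodule has dimension at most $d^2$. If $d$ is prime to $\dim H$, then $H$ is cocommutative.
\end{enumerate}
\end{thm}

This is deduced from a finiteness theorem which holds over any field and for any simple artinian algebra (Theorem \ref{thm:base}). It says that an inner faithful action can only fail to have a simple smash product because of a subalgebra that is finite-dimensional over the \emph{ground field}. This also accounts for the counterexamples over $\mathbb R$.

\begin{thm}
Let a semisimple Hopf algebra $H$ act on a simple artinian algebra $A$. There is an $H$-stable subalgebra $A_0\subseteq A$ with $\dim_\kk A_0<\infty$ such that $A_0\#H$ contains all central idempotents of $A\#H$.
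\end{thm}

Section \ref{sec:degenerate} contains the main step, which concerns algebras of finite dimension over a function field. At each prime divisor we construct an $H$-stable order whose associated graded algebra is a tensor algebra. Its unraveled quiver is a union of oriented cycles, and this forces the central idempotents to be regular along the divisor. In Section \ref{sec:division} we reduce to that case by passing to the centralizer of the invariants.

We finish with nonsemisimple Hopf algebras. Their inner faithful actions are still Galois when $\kk$ is algebraically closed and equals the center of $D$ (Proposition \ref{prop:central}). In general even divisibility fails: $\uqsl$, of odd dimension $n^3$, has an action with $[D:D^H]=2n^2$ (Proposition \ref{prop:example}).

\section{Background and preliminaries}
\subsection{Hopf actions and smash products}
Our general reference is \cite{Mon93}. We write $\Delta(h)=\sum h_1\otimes h_2$, and $\ant$ for the antipode, which is bijective. An \emph{action} of $H$ on an algebra $A$ is a left $H$-module algebra structure, and $A^H$ is its subalgebra of invariants. For $h\in H$ and $a,m\in A$ we have
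\[
(h\cdot a)m=\sum h_1\cdot\bigl(a\,(\ant(h_2)\cdot m)\bigr),\qquad
m(h\cdot a)=\sum h_2\cdot\bigl((\ant^{-1}(h_1)\cdot m)\,a\bigr).
\]
Consequently, if $M,N\subseteq A$ are $H$-stable subspaces, then
\begin{equation}\label{eq:stable}
\{a\in A\mid aM\subseteq N\}\quad\text{and}\quad\{a\in A\mid Ma\subseteq N\}\quad\text{are $H$-stable.}
\end{equation}

The \emph{smash product} $A\#H$ is the space $A\otimes H$, containing $A$ and $H$ as subalgebras, with $ha=\sum(h_1\cdot a)h_2$. A basis $\{h^{(i)}\}$ of $H$ is a basis of $A\#H$ both as a left and as a right $A$-module. We fix one, and call the $a_i$ the \emph{coefficients} of $\sum a_ih^{(i)}$. The algebra $A$ is a left $A\#H$-module, whose endomorphisms are the right multiplications by elements of $A^H$.

The action is \emph{inner faithful} if no nonzero Hopf ideal annihilates $A$. In that case $A^{\otimes n}$ is a faithful $H$-module for large $n$, because the annihilators of the tensor powers decrease to a Hopf ideal (see the proof of \cite[Prop.~2.4]{CEW15}). We use inner faithfulness through the next lemma.

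\begin{lemma}\label{lem:coideal}
Let $H$ act inner faithfully on $A$, and let $X\subseteq H$ be a nonzero subspace with $XA\subseteq AX$ in $A\#H$. Then $1\in HX$.
\end{lemma}
\begin{proof}
The hypothesis says that $\sum h_1\cdot a\otimes h_2\in A\otimes X$ for $h\in X$ and $a\in A$. Applying it repeatedly to the last tensor factor gives $\sum h_1\cdot m\otimes h_2\in A^{\otimes n}\otimes X$ for all $m\in A^{\otimes n}$. So if $f\in H^*$ vanishes on $X$, then $\sum h_1f(h_2)$ annihilates every $A^{\otimes n}$, and is therefore zero. This shows that $\Delta(X)\subseteq H\otimes X$.

Applying $\mathrm{id}\otimes\varepsilon$ shows that $\varepsilon(X)\neq0$. For $h\in X$ with $\varepsilon(h)=1$, we get $1=\sum\ant(h_1)h_2\in HX$.
\end{proof}

\subsection{Galois extensions}
An action of $H$ is the same as a coaction $\rho\colon A\to A\otimes H^*$. The extension $A/A^H$ is \emph{Hopf--Galois}, or just \emph{Galois}, if the map
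\begin{equation}\label{eq:can}
A\otimes_{A^H}A\to A\otimes H^*,\qquad a\otimes b\mapsto(a\otimes1)\rho(b)
\end{equation}
is bijective. For a division algebra $D$, we write $[D:D^H]$ for the dimension of $D$ as a right vector space over the division algebra $D^H$.

\begin{theorem}[{\cite{CFM90}, \cite[Thm.~8.3.7]{Mon93}}]\label{thm:CFM}
For an action of $H$ on a division algebra $D$, the following are equivalent: $D/D^H$ is Galois; $[D:D^H]=\dim H$; the algebra $D\#H$ is simple.
\end{theorem}

\subsection{Artinian module algebras}
Artinian means left and right artinian. An \emph{$H$-ideal} is an $H$-stable two-sided ideal. The terms \emph{$H$-simple}, \emph{$H$-prime} and \emph{$H$-semiprime} are defined as usual, with $H$-ideals in place of ideals. We need two results of Skryabin and Van Oystaeyen.

\begin{theorem}[{\cite[Thms.~0.5 and 2.2]{SVO06}}]\label{thm:SVO}
Let $H$ act on an algebra $A$.
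\begin{enumerate}[(a)]
\item If $H$ is semisimple and $A$ is right noetherian and $H$-semiprime, then $A\#H$ is semiprime. In particular, if $A$ is also artinian, then $A\#H$ is semisimple artinian.
\item If $A$ has a right artinian classical right quotient ring, then the action extends to that ring.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:product}
Let a semisimple $H$ act on an artinian algebra $B$. Then some finite product of maximal $H$-ideals of $B$ is zero.
\end{lemma}
\begin{proof}
By noetherian induction, some product of $H$-prime ideals is zero. So it is enough to show that an $H$-prime artinian algebra $B$ is $H$-simple. Let $I$ be a proper $H$-ideal. Then $I\#H$ is a proper ideal of the semisimple algebra $B\#H$, so $Ir=0$ for some nonzero $r\in B\#H$. The coefficients of $r$ lie in the right annihilator of $I$ in $B$. This annihilator is thus a nonzero $H$-ideal, by \eqref{eq:stable}. Hence $I=0$.
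\end{proof}

The following subalgebra is the main object of study.

\begin{definition}\label{def:base}
For an action of $H$ on $A$, let $A_0$ be the smallest $H$-stable $\kk$-subalgebra of $A$ containing the coefficients of all central idempotents of $A\#H$.
\end{definition}

If $A$ is artinian, then so is $A\#H$. It then has finitely many central idempotents, so $A_0$ is a finitely generated $\kk$-algebra.

\begin{lemma}\label{lem:reduce}
Let $H$ be semisimple and let it act on $A$.
\begin{enumerate}[(a)]
\item If $B\subseteq A$ is an $H$-stable subalgebra containing $A_0$, then $A_0\subseteq B_0$.
\item If $A$ is artinian and $(A/P)_0$ is algebraic over $\kk$ for every maximal $H$-ideal $P$, then $A_0$ is algebraic over $\kk$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every central idempotent of $A\#H$ lies in $B\#H$ and is central there.

(b) Write $P_1\cdots P_r=0$ as in Lemma \ref{lem:product}. Surjections preserve central idempotents, so $A_0$ maps into each $(A/P_i)_0$. For $a\in A_0$ there are thus nonzero polynomials $f_i$ over $\kk$ with $f_i(a)\in P_i$. Then $f_1(a)\cdots f_r(a)=0$.
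\end{proof}

\subsection{Tensor algebras of invertible bimodules}\label{sec:tensor}
Let $R=\bigoplus_{n\in\ZZ}R_{(n)}$ be a graded algebra with $R_{(n)}R_{(-n)}=R_{(0)}$ for all $n$, and put $S=R_{(0)}$ and $V=R_{(1)}$. It is standard that multiplication gives isomorphisms $R_{(m)}\otimes_SR_{(n)}\cong R_{(m+n)}$. So $V$ is an invertible $S$-bimodule, and the nonnegative part of $R$ is the tensor algebra $T_S(V)$. We write $R=T^\pm_S(V)$ in this situation.

When $S$ is semisimple, the quiver of $T_S(V)$ has the simple $S$-modules as vertices, with an arrow from $M$ to each simple summand of $V\otimes_SM$. An invertible bimodule permutes the simple modules, so the quiver is a disjoint union of oriented cycles. The property of such tensor algebras that we need is the following.

\begin{lemma}\label{lem:cycles}
If $S$ is semisimple, then no nonzero homogeneous central element of $R=T_S^\pm(V)$ has square zero.
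\end{lemma}
\begin{proof}
Let $c\in R_{(n)}$ be central with $c^2=0$. Then $cR_{(-n)}$ is an ideal of $S$ of square zero, so it vanishes. Hence $c\in cR_{(-n)}R_{(n)}=0$.
\end{proof}

\section{Degenerating actions to tensor algebras}\label{sec:degenerate}
In this section $H$ is semisimple. We show that $B_0$ is algebraic over $\kk$ whenever $B$ is finite-dimensional over a field of central invariants.

\subsection{Maximal stable orders}
We first work at a single valuation.

\begin{notation}\label{not:dvr}
The following are fixed through the end of Section \ref{sec:unravel}.
\begin{itemize}
\item $\cO$ is a discrete valuation ring which is a localization of a finitely generated $\kk$-algebra.
\item $\pi$ is a uniformizer of $\cO$, $L$ is its fraction field, and $\kappa$ is its residue field.
\item $B$ is a finite-dimensional $L$-algebra with an $L$-linear action of $H$, and $B$ is $H$-simple.
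\end{itemize}
\end{notation}

A \emph{lattice} is a finitely generated $\cO$-submodule of $B$ that spans $B$ over $L$. An \emph{order} is a lattice which is a subring containing $1$. Every lattice $M$ has a left order $\{a\mid aM\subseteq M\}$ and a right order $\{a\mid Ma\subseteq M\}$. By \eqref{eq:stable}, these are $H$-stable when $M$ is.

\begin{lemma}\label{lem:maximal}
The set of $H$-stable orders in $B$ has a maximal element.
\end{lemma}
\begin{proof}
For any lattice $M$, the lattice $H\cdot M$ is $H$-stable, so its left order $\Lambda$ is an $H$-stable order.

The $L$-algebra $B\#H$ is semisimple by Theorem \ref{thm:SVO}(a). Its center $Z$ is a finite product of finite extensions of $L$. By our assumption on $\cO$, the integral closure $\cO'$ of $\cO$ in $Z$ is a finitely generated $\cO$-module. The reduced trace $\trd\colon B\#H\to Z$ defines a nondegenerate $Z$-bilinear form, so
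\[
N=\{r\in B\#H\mid\trd\bigl(r(\Lambda\#H)\bigr)\subseteq\cO'\}
\]
is finitely generated over $\cO'$, and hence over $\cO$.

If $\Lambda'\supseteq\Lambda$ is an $H$-stable order, then the elements of $\Lambda'\#H$ are integral over $\cO$, so their reduced traces lie in $\cO'$. Thus $\Lambda'\subseteq N$. Since $N$ is a noetherian $\cO$-module, there is a maximal such $\Lambda'$.
\end{proof}

Fix a maximal $H$-stable order $\Lambda$. It need not be maximal among all orders. Nevertheless, the classical proof that ideals of maximal orders are invertible (see \cite[\S\S18, 22]{Rei75}) can be adapted to its $H$-ideals.

Let $I$ be a nonzero $H$-ideal of $\Lambda$. Since $B$ is $H$-simple, $LI=B$, so $I$ is a lattice. Put
\[
I^{-1}=\{a\in B\mid aI\subseteq\Lambda\}.
\]
This is an $H$-stable lattice containing $\Lambda$, and it is a $\Lambda$-bimodule.

\begin{proposition}\label{prop:invertible}
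Every nonzero $H$-ideal $I$ of $\Lambda$ satisfies $I^{-1}I=\Lambda=II^{-1}$.
\end{proposition}
\begin{proof}
By maximality, an $H$-stable lattice which is a $\Lambda$-bimodule has $\Lambda$ as both its left and its right order. Applying this to $I$, we get for $a\in B$ that
\begin{equation}\label{eq:symmetric}
aI\subseteq\Lambda\iff IaI\subseteq I\iff Ia\subseteq\Lambda.
\end{equation}

We claim that $P^{-1}\neq\Lambda$ for every maximal $H$-ideal $P$ of $\Lambda$. By Lemma \ref{lem:product} applied to $\Lambda/\pi\Lambda$, there are maximal $H$-ideals $P_1,\dots,P_r$ with
\begin{equation}\label{eq:product}
P_1\cdots P_r\subseteq\pi\Lambda.
\end{equation}
Take $r$ as small as possible. Every maximal $H$-ideal contains $\pi$ by Nakayama's lemma, so $P$ contains this product. It cannot then be comaximal with every $P_i$, so $P=P_i$ for some $i$.

Put $X=P_1\cdots P_{i-1}$ and $Y=P_{i+1}\cdots P_r$, an empty product being $\Lambda$. These are nonzero $H$-ideals. We have $(\pi^{-1}XP)Y\subseteq\Lambda$, and \eqref{eq:symmetric} for $Y$ gives $Y(\pi^{-1}XP)\subseteq\Lambda$. Thus $\pi^{-1}YX\subseteq P^{-1}$. But $\pi^{-1}YX\not\subseteq\Lambda$, since $YX$ is a product of $r-1$ maximal $H$-ideals. This proves the claim.

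It follows that a nonzero $H$-ideal $I'$ with $(I')^{-1}=\Lambda$ lies in no maximal $H$-ideal, and so equals $\Lambda$. Take $I'=I^{-1}I$. If $aI'\subseteq\Lambda$, then $aI^{-1}\subseteq I^{-1}$, so $a$ lies in the left order of $I^{-1}$, which is $\Lambda$. Hence $I^{-1}I=\Lambda$. The other equality follows in the same way, using \eqref{eq:symmetric} and the right order of $I^{-1}$.
\end{proof}

\subsection{Unraveling to a union of oriented cycles}\label{sec:unravel}
The proof above shows that $P_1,\dots,P_r$ in \eqref{eq:product} include all maximal $H$-ideals of $\Lambda$. Let $J$ be their intersection, so that
\begin{equation}\label{eq:J}
J^r\subseteq\pi\Lambda\subseteq J.
\end{equation}
Put $S=\Lambda/J$ and $V=J/J^2$. Then $S$ is an algebra, and $V$ is an $S$-bimodule, in the tensor category $\rep(\kappa\otimes H)$. By the Chinese remainder theorem, $S$ is a product of $H$-simple algebras.

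Set $J^0=\Lambda$ and $J^{-n}=(J^{-1})^n$ for $n>0$. By Proposition \ref{prop:invertible},
\begin{equation}\label{eq:powers}
J^mJ^n=J^{m+n}\qquad\text{for all }m,n\in\ZZ.
\end{equation}
From \eqref{eq:J} we get $\bigcap_nJ^n=0$. We also get $\pi^{-1}\in\pi^{-1}J^rJ^{-r}\subseteq J^{-r}$, so $\bigcup_nJ^n=B$. Thus the $H$-stable lattices $J^n$ form a descending, separated and exhaustive algebra filtration of $B$. The subspaces $J^n\#H$ form such a filtration of $B\#H$.

\begin{proposition}\label{prop:tensor}
For these filtrations we have
\[
\gr B=T_S^\pm(V)\qquad\text{and}\qquad\gr(B\#H)=T^\pm_{S\#H}(V\#H).
\]
In particular, $\gr\Lambda$ is the tensor algebra $T_S(V)$ in $\rep(\kappa\otimes H)$. The algebra $S\#H$ is semisimple, so the quiver of $T_S(V)\#H$ is a disjoint union of oriented cycles.
\end{proposition}
\begin{proof}
The components of degree $n$ are $J^n/J^{n+1}$ and $(J^n/J^{n+1})\#H$. By \eqref{eq:powers}, in both algebras the product of the components of degrees $n$ and $-n$ contains $1$. So Section \ref{sec:tensor} applies. Finally, $S$ is finite-dimensional over $\kappa$ and $H$-semiprime, so $S\#H$ is semisimple by Theorem \ref{thm:SVO}(a).
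\end{proof}

\begin{corollary}\label{cor:nopoles}
Every central idempotent of $B\#H$ lies in $\Lambda\#H$. Hence $B_0\subseteq\Lambda$.
\end{corollary}
\begin{proof}
Let $e\neq0$ be a central idempotent, and let $n$ be the largest integer with $e\in J^n\#H$. The leading term $\bar e$ is a nonzero central element of $\gr(B\#H)$ of degree $n$. If $n<0$, then $n\geq2n+1$, so $e^2=e\in J^{2n+1}\#H$. This means that $\bar e^{\,2}=0$, which contradicts Proposition \ref{prop:tensor} and Lemma \ref{lem:cycles}. So $n\geq0$. The last statement follows because $\Lambda$ is an $H$-stable $\kk$-subalgebra.
\end{proof}

\subsection{Algebraicity of the coefficients}
We now let the valuation vary.

\begin{theorem}\label{thm:algebraic}
Let $L$ be any field extension of $\kk$, and let $B$ be a finite-dimensional $L$-algebra with an $L$-linear action of the semisimple Hopf algebra $H$. Then $B_0$ is algebraic over $\kk$.
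\end{theorem}
\begin{proof}
Choose an $L$-basis of $B$ containing $1$. Consider the structure constants of the multiplication and of the action in this basis, together with the coordinates of a finite set of generators of $B_0$. They lie in a subfield $L'\subseteq L$ finitely generated over $\kk$. The $L'$-span of the basis is an $H$-stable subalgebra containing $B_0$. By Lemma \ref{lem:reduce}(a), we may therefore assume that $L$ is finitely generated over $\kk$.

The algebra $B$ remains finite-dimensional over the subfield generated by a transcendence basis, so we may assume that $L=\kk(t_1,\dots,t_m)$ is purely transcendental. By Lemma \ref{lem:reduce}(b), we may also assume that $B$ is $H$-simple.

Let $a\in B_0$, and let $\chi$ be the characteristic polynomial over $L$ of left multiplication by $a$ on $B$. Let $\cO\subset L$ be the local ring of a prime divisor of the projective space $\mathbb P^m_\kk$. We are then in the setting of Notation \ref{not:dvr}. By Corollary \ref{cor:nopoles}, the element $a$ lies in an order over $\cO$. Computing $\chi$ in an $\cO$-basis of this order shows that its coefficients lie in $\cO$.

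This holds for every prime divisor, and a rational function on $\mathbb P^m_\kk$ without poles is constant. So $\chi$ has coefficients in $\kk$. Since $\chi(a)=0$, the element $a$ is algebraic over $\kk$.
\end{proof}

\section{Galois theory of Hopf actions}\label{sec:division}
We now apply Theorem \ref{thm:algebraic} to algebras which may be infinite-dimensional over their centers.

\subsection{The centralizer of the invariants}
The two results in this subsection hold for any finite-dimensional $H$. They are Wedderburn-type arguments of the kind used in the classical Galois theory of simple rings and in \cite{BCF90}.

\begin{proposition}\label{prop:centralizer}
Let $H$ act on a simple artinian algebra $A$ with center $Z$, and let $C$ be the centralizer of $A^H$ in $A$.
\begin{enumerate}[(a)]
\item The subalgebra $C$ is $H$-stable, and the centralizer of $A^H$ in $A\#H$ is $C\#H$.
\item If $H$ is semisimple, or if $A$ is a division algebra, then $\dim_ZC<\infty$.
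\end{enumerate}
\end{proposition}
\begin{proof}
(a) For $c\in C$ and $b\in A^H$ we have $(h\cdot c)b=h\cdot(cb)=h\cdot(bc)=b(h\cdot c)$. Also, $b$ commutes with $H$ in $A\#H$, so an element of $A\#H$ commutes with $b$ exactly when its coefficients do.

(b) In both cases $A$ is a semisimple module of finite length over the artinian algebra $A\#H$. By Wedderburn's theorem it is finitely generated over its endomorphism ring. That is, $A=a_1A^H+\dots+a_mA^H$ for some $a_j\in A$. Consider the map of left $A$-modules
\[
A\otimes_ZC\to A^m,\qquad\sum_ib_i\otimes c_i\mapsto\Bigl(\sum_ib_ia_jc_i\Bigr)_{1\leq j\leq m}.
\]
The operator $a\mapsto\sum_ib_iac_i$ is right $A^H$-linear, so it is zero if it kills every $a_j$. The algebra $A\otimes_ZA^{\mathrm{op}}$ is simple, so it acts faithfully on $A$. Hence the displayed map is injective, and comparing lengths gives $\dim_ZC\leq m$.
\end{proof}

The action on $C$ need not be $Z$-linear. The next lemma deals with this; closely related finiteness results are proved in \cite{Eti15}.

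\begin{lemma}\label{lem:linear}
Let $B$ be an $H$-simple algebra which is finite-dimensional over a central subfield $Z\supseteq\kk$. Then the central invariants of $B$ form a field $L$, and $\dim_LB<\infty$.
\end{lemma}
\begin{proof}
The operators $b\mapsto b'(h\cdot b)b''$, for $b',b''\in B$ and $h\in H$, span a subring $\cE$ of $\End_\kk(B)$. It contains the multiplications by $Z$ and is finite-dimensional as a left vector space over them, so it is left artinian. The $\cE$-submodules of $B$ are the $H$-ideals, so $B$ is a simple $\cE$-module. Its endomorphisms are the multiplications by elements of $L$. The claims now follow from Schur's lemma and Wedderburn's theorem.
\end{proof}

\subsection{Inner faithful actions are Galois}
We can now prove the two main theorems. Recall the subalgebra $A_0$ from Definition \ref{def:base}.

\begin{theorem}\label{thm:base}
Let a semisimple Hopf algebra $H$ act on a simple artinian algebra $A$.
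\begin{enumerate}[(a)]
\item The subalgebra $A_0$ is finite-dimensional over $\kk$, and it centralizes $A^H$.
\item If the action is inner faithful, then $A\#H$ is simple if and only if $A_0=\kk$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $Z$ and $C$ be as in Proposition \ref{prop:centralizer}. Part (a) of that proposition gives $A_0\subseteq C$, so $A_0\subseteq C_0$ by Lemma \ref{lem:reduce}(a). By part (b), $C$ is finite-dimensional over its central subfield $Z$.

Let $P$ be a maximal $H$-ideal of $C$. By Lemma \ref{lem:linear}, $C/P$ is finite-dimensional over its field of central invariants, and the action is linear over that field. So $(C/P)_0$ is algebraic over $\kk$ by Theorem \ref{thm:algebraic}. By Lemma \ref{lem:reduce}(b), $C_0$ is algebraic over $\kk$, and hence so is $A_0$.

The algebra $A_0$ is finitely generated, and it satisfies a polynomial identity because $C$ does. A finitely generated algebraic PI algebra is finite-dimensional \cite[\S6.4]{Her68}.

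(b) If $A\#H$ is simple, then clearly $A_0=\kk$. Conversely, suppose that $A_0=\kk$, and let $e\neq0$ be a central idempotent of $A\#H$. Then $e\in H$, and Lemma \ref{lem:coideal} with $X=\kk e$ gives $1\in He$. So $e=1$. Since $A\#H$ is semisimple by Theorem \ref{thm:SVO}(a), it is simple.
\end{proof}

\begin{theorem}\label{thm:galois}
Let $D$ be a division algebra in which every element algebraic over $\kk$ lies in $\kk$; this is automatic when $\kk$ is algebraically closed. If a semisimple Hopf algebra $H$ acts inner faithfully on $D$, then $D\#H$ is simple, $D/D^H$ is Galois, and $[D:D^H]=\dim H$.
\end{theorem}
\begin{proof}
An algebraic element of $D$ generates a finite field extension of $\kk$, which explains the remark on algebraically closed fields. By Theorem \ref{thm:base}(a) and the hypothesis, $D_0=\kk$. So $D\#H$ is simple by Theorem \ref{thm:base}(b), and Theorem \ref{thm:CFM} gives the rest.
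\end{proof}

For the remainder of this subsection, $\kk$ is algebraically closed and $H$ is semisimple.

\begin{corollary}\label{cor:divides}
For every action of $H$ on a division algebra $D$, the degree $[D:D^H]$ divides $\dim H$.
\end{corollary}
\begin{proof}
Let $I$ be the largest Hopf ideal annihilating $D$. Then $H/I$ is semisimple and acts inner faithfully, so $[D:D^H]=\dim H/I$. This divides $\dim H$ by the Nichols--Zoeller theorem \cite{NZ89}.
\end{proof}

\begin{corollary}\label{cor:correspondence}
Let $H$ act inner faithfully on a division algebra $D$. The map
\[
I\mapsto D_I=\{a\in D\mid I\cdot a=0\}
\]
is a bijection from the Hopf ideals of $H$ to the $H$-stable division subalgebras of $D$ containing $D^H$. Moreover, $[D_I:D^H]=\dim H/I$.
\end{corollary}
\begin{proof}
The set $D_I$ is an $H$-stable subalgebra containing $D^H$. It is a domain of finite dimension over $D^H$, so it is a division algebra. Since $D\#H$ is simple, $D$ is a faithful $H$-module, and so contains every simple $H$-module. Hence the annihilator of $D_I$ is exactly $I$. This proves injectivity, and Theorem \ref{thm:galois} for $H/I$ gives the degree.

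Let $D'\supseteq D^H$ be any $H$-stable division subalgebra, and let $I$ be the largest Hopf ideal annihilating it. Then $D'\subseteq D_I$. Both have degree $\dim H/I$ over $D^H$ by Theorem \ref{thm:galois}, so they are equal.
\end{proof}

The next corollary applies to all noetherian domains, all PI domains, and all domains of finite Gelfand--Kirillov dimension. No grading or filtration is assumed.

\begin{corollary}\label{cor:ore}
Let $H$ act inner faithfully on a right Ore domain $A$ with quotient division algebra $D$.
\begin{enumerate}[(a)]
\item Every nonzero ideal of $A\#H$ meets $A$ nontrivially. Thus $A\#H$ is prime, and the natural map $A\#H\to\End(A_{A^H})$ is injective.
\item The algebra $A^H$ is a right Ore domain with quotient division algebra $D^H$, and $A$ has rank $\dim H$ as a right $A^H$-module.
\end{enumerate}
\end{corollary}
\begin{proof}
The action extends to $D$ by Theorem \ref{thm:SVO}(b), and $D\#H$ is simple by Theorem \ref{thm:galois}.

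(a) Let $I$ be a nonzero ideal of $A\#H$. Since $D\#H=HD$, the space $ID$ is a right ideal of $D\#H$. It is also stable under left multiplication by $A\#H$. For $0\neq s\in A$, left multiplication by $s$ is injective on the finite-dimensional right $D$-space $ID$, so $s^{-1}ID=ID$. Thus $ID$ is a two-sided ideal, and it contains $1$. Clearing denominators on the right gives $I\cap A\neq0$. Primeness follows because $A$ is a domain. Injectivity follows because the annihilator of the module $A$ meets $A$ trivially.

(b) Let $d\in D$, and put $M=\{a\in A\mid(H\cdot d)a\subseteq A\}$. This is a nonzero right ideal of $A$, and it is $H$-stable by \eqref{eq:stable}. Let $t\in H$ be a nonzero left integral. Then $tM\neq0$ in $A\#H$, so by (a) it acts nontrivially on $A$. This means that $t\cdot M\neq0$, so $M$ contains a nonzero invariant $s$.

Hence $d=as^{-1}$ with $a\in A$ and $s\in A^H$. If $d\in D^H$, then $a=ds\in A^H$. So $D^H$ is the right quotient ring of $A^H$, and $A\otimes_{A^H}D^H\cong D$, which has dimension $\dim H$ over $D^H$.
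\end{proof}

Part (a) below answers \cite[Question 5.9]{EW14}, in the form stated in \cite{CE17}. Part (b) replaces $(\dim H)!$ by $\dim H$ in \cite[Prop.~3.3(ii)]{CEW15}. In both cases the deduction from the Galois property is due to those papers.

\begin{corollary}\label{cor:PI}
Let $H$ act inner faithfully on a domain $A$ of PI degree $d$.
\begin{enumerate}[(a)]
\item The algebra $H^*$ has PI degree at most $d^2$. In particular, every simple $H$-comodule has dimension at most $d^2$.
\item If $\gcd(d,\dim H)=1$, then $H$ is cocommutative.
\end{enumerate}
\end{corollary}
\begin{proof}
The quotient division algebra $D$ of $A$ has dimension $d^2$ over its center $Z$. By Theorems \ref{thm:SVO}(b) and \ref{thm:galois}, $D/D^H$ is Galois.

(a) By \cite[Cor.~4.4]{CE17}, a finite-dimensional Hopf algebra with a Galois coaction on a division algebra of degree $d$ has PI degree at most $d^2$.

(b) The degree of $D$ over its division subalgebra $ZD^H$ divides both $d^2$ and $\dim H$, so $D=ZD^H$. Then $Z$ is the centralizer of $D^H$, so it is $H$-stable. A Hopf ideal annihilating $Z$ annihilates $D$, so the action on $Z$ is inner faithful. By Theorem \ref{thm:galois}, the map \eqref{eq:can} for $Z$ is bijective. It is an algebra map because $Z$ is commutative, so $H^*$ is commutative.
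\end{proof}

\subsection{Nonsemisimple Hopf algebras}
We keep $\kk$ algebraically closed and drop the assumption that $H$ is semisimple. The algebra $S\#H$ in Proposition \ref{prop:tensor} may then have a radical, and the argument breaks down. When the center of $D$ is $\kk$, however, no valuations are needed. The following observation is elementary and may be known to experts.

\begin{proposition}\label{prop:central}
Let $D$ be a division algebra with center $\kk$. Every inner faithful action of a finite-dimensional Hopf algebra $H$ on $D$ is Galois.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:centralizer}, the centralizer of $D^H$ in $D$ is a finite-dimensional domain over $\kk$, so it equals $\kk$. Hence the centralizer of $D^H$ in $D\#H$ is $H$.

As a $D$-$D^H$-bimodule, $D\#H$ is a direct sum of copies of the simple bimodule $D$. So a nonzero ideal $I$ contains a copy of this bimodule, and the element corresponding to $1$ commutes with $D^H$. More precisely, $I$ is a sum of such copies, so $I=DX$ with $X=I\cap H$. Then $XD\subseteq DX$, and Lemma \ref{lem:coideal} gives $1\in HX\subseteq I$. So $D\#H$ is simple, and Theorem \ref{thm:CFM} applies.
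\end{proof}

Inner faithful actions of $\uqsl$ that are not Galois already occur on fields \cite{EW15}. For actions on fields, the degree still divides $\dim H$ \cite{Eti15}. We now show that this fails for division algebras, so that Corollary \ref{cor:divides} also needs its hypothesis.

Let $\kk$ have characteristic zero, and let $q$ be a root of unity of odd order $n\geq3$. We use the presentation of $\uqsl$ in \cite{KO21}. It has dimension $n^3$, and is generated by a grouplike element $K$ and elements $E,F$ with
\begin{equation}\label{eq:coproduct}
\Delta(E)=1\otimes E+E\otimes K,\qquad\Delta(F)=K^{-1}\otimes F+F\otimes1.
\end{equation}

\begin{proposition}\label{prop:example}
Let $D$ be the quotient division algebra of the skew polynomial ring in $x,w,v$ with
\[
wx=qxw,\qquad vx=-xv,\qquad wv=vw,
\]
and put $y=x^{-1}(w-v)$. The formulas
\[
K\cdot a=waw^{-1},\qquad E\cdot a=\frac{(ax^2-x^2a)w^{-1}}{q^2-1},\qquad F\cdot a=\frac{w^{-1}(ay^2-y^2a)}{1-q^2}
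\]
define an action of $H=\uqsl$ on $D$ with $[D:D^H]=2n^2$. This degree does not divide $\dim H$.
\end{proposition}
\begin{proof}
The field $Z=\kk(x^{2n},w^n,v^2)$ is central in $D$. A basis of $D$ over $Z$ is given by the monomials $x^iw^jv^l$ with $0\leq i<2n$, $0\leq j<n$ and $0\leq l<2$.

The three operators are $Z$-linear and satisfy the product rules prescribed by \eqref{eq:coproduct}. So they define an action of the Hopf algebra $\widetilde H$ freely generated by $K^{\pm1},E,F$ with these coproducts. We have
\[
xy=w-v,\qquad yx=qw+v,\qquad yx^2-x^2y=(q^2-1)xw,\qquad xy^2-y^2x=(1-q^2)wy.
\]
It follows that
\[
K\cdot x=qx,\quad K\cdot y=q^{-1}y,\quad E\cdot x=0,\quad E\cdot y=x,\quad F\cdot x=y,\quad F\cdot y=0.
\]
This is the standard two-dimensional representation of $H$. So the kernel of $\widetilde H\to H$ annihilates $x$ and $y$. As this kernel is a Hopf ideal, the elements it annihilates form a $Z$-subalgebra of $D$. That subalgebra contains $w=(xy+yx)/(1+q)$ and $v=w-xy$, so it is all of $D$. Hence $H$ acts on $D$.

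From the formulas, $D^H$ is the centralizer of $\{w,x^2,y^2\}$. Now
\[
x^2y^2=q^{-1}w^2+(1-q^{-1})wv-v^2,
\]
and $v^2$ is central. So $D^H$ is also the centralizer of $\{w,v,x^2\}$. Conjugation by these three elements multiplies $x^iw^jv^l$ by $q^i$, $(-1)^i$ and $q^{-2j}$, respectively. Since $n$ is odd, $D^H=Z\oplus Zv$. Therefore $[D:D^H]=4n^2/2=2n^2$, which is even, while $\dim H$ is odd.
\end{proof}

Our argument needs an artinian quotient ring, so it does not cover domains that fail the Ore condition. This leaves the following question.

\begin{question}
Let $\kk$ be algebraically closed. Is $A\#H$ prime for every inner faithful action of a semisimple Hopf algebra $H$ on an arbitrary domain $A$?
\end{question}

\end{document}
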